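\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,cite}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\S{\mathfrak{S}}
\def\Newton{\mathrm{Newton}}
\def\id{\mathrm{id}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}

\begin{document}
\begin{center}
{\Large\bf Containment of Schubitopes and\\[4pt] Inequalities between Schubert Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm
\noindent{A{\scriptsize BSTRACT}.}
By a theorem of Rado, containment of the Newton polytopes of two Schur polynomials
is decided by comparing partial sums. Monical, Tokcan and Yong extended this order to
permutations, using the Newton polytopes of Schubert polynomials.
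We show that Rado's theorem has no analogue for their order: the order is
$\mathsf{coNP}$-complete, and every description of it on $S_n$ by numerical statistics
needs exponentially many of them. The same construction shows that it is
$\mathsf{coNP}$-hard to decide whether a difference of two Schubert polynomials has nonnegative
coefficients, or is nonnegative on the positive orthant. These results already hold
for separable permutations. When the smaller permutation is vexillary, a single
monomial decides containment.

\section{Introduction}

This paper studies when one Schubert polynomial is bounded by another.
The coarsest form of this question asks when one Newton polytope contains the other.
Recall that the Newton polytope $\Newton(f)$ of a polynomial $f$ is the convex hull of
its exponent vectors. For Schur polynomials, the answer is
Rado's theorem \cite{Rad}: $\Newton(s_\mu)\subseteq \Newton(s_\lambda)$
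if and only if $\lambda$ dominates $\mu$.
With this as a model, Monical, Tokcan and Yong \cite{Mon} defined the
\emph{dominance order on permutations} by
\[u\leq_D v\quad\Longleftrightarrow\quad \Newton(\S_u)\subseteq \Newton(\S_v),\]
where $\S_w$ is the Schubert polynomial of Lascoux and Sch\"utzenberger \cite{Las}.

A single polytope $\Newton(\S_w)$ is well understood.
Fink, M\'esz\'aros and St.$\,$Dizier \cite{Fin} proved that it is a Schubitope, as conjectured
in \cite{Mon}, and so obtained its defining inequalities.
Fan and Guo \cite{Fan} determined its vertices.
Adve, Robichaux and Yong \cite{Adv} showed that membership in it can be tested in polynomial time.
One might therefore expect a version of Rado's theorem for Schubert polynomials.
We prove that there is none, and that the obstruction extends to the finer ways of comparing
Schubert polynomials.

For two permutations $u$ and $v$, consider the following statements.
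\begin{itemize}
\item[(C1)] All coefficients of $\S_v-\S_u$ are nonnegative.
\item[(C2)] $\S_u(x)\leq \S_v(x)$ for all nonnegative real vectors $x$.
\item[(C3)] There is a constant $K$ such that $\S_u(x)\leq K\,\S_v(x)$ for all nonnegative real vectors $x$.
\item[(C4)] $u\leq_D v$.
\item[(C5)] Every monomial of $\S_u$ appears in $\S_v$.
\end{itemize}
Clearly (C1) implies (C2), and (C2) implies (C3). The last three statements are equivalent,
see Lemma \ref{equiv}.

For $u\in S_a$ and $v\in S_b$, the direct sum and the skew sum are the permutations
\begin{align*}
u\oplus v&=(u_1,\ldots,u_a,\ v_1+a,\ldots,v_b+a),\\
u\ominus v&=(u_1+b,\ldots,u_a+b,\ v_1,\ldots,v_b).
\end{align*}
A permutation is \emph{separable} if it can be built from $1\in S_1$ by these two operations.
In all statements about complexity, permutations are written in one-line notation.
Our main result separates the strongest of the five statements from the weakest.

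\begin{theo}\label{main}
There is a polynomial time algorithm which, given a planar graph $G$ and a positive integer $\kappa$,
outputs separable permutations $u$ and $v$ of the same length with the following properties.
\begin{itemize}
\item[(i)] If $G$ has no independent set of size $\kappa$, then all coefficients of $\S_v-\S_u$ are nonnegative.
\item[(ii)] If $G$ has an independent set of size $\kappa$, then $\Newton(\S_u)\not\subseteq\Newton(\S_v)$.
\end{itemize}
\end{theo}

The independent set problem for planar graphs is $\mathsf{NP}$-complete \cite{Gar}.
On the other hand, a failure of (C4) is certified by one violated inequality, see Section \ref{Sec2}.
This gives the following corollary.

\begin{coro}\label{cor}
Every relation on permutations that is implied by {\rm (C1)} and implies {\rm (C4)} is $\mathsf{coNP}$-hard,
even for separable permutations. In particular, deciding {\rm (C1)} or {\rm (C2)} is $\mathsf{coNP}$-hard,
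and the dominance order on permutations is $\mathsf{coNP}$-complete.
\end{coro}

So, unless $\mathsf{NP}=\mathsf{coNP}$, none of these relations can be characterized by
the existence of a tableau, a sequence of moves, or any other witness that has polynomial size
and can be checked in polynomial time.

For an example, take
\[\S_{23145}=x_1x_2,\qquad \S_{13254}=(x_1+x_2)(x_1+x_2+x_3+x_4).\]
This pair satisfies (C1). Since $\S_{123645}$ is the sum of all quadratic monomials in $x_1,\ldots,x_4$,
we also have $13254\leq_D 123645$. But (C2) fails for the second pair, because
\[\S_{123645}-\S_{13254}=x_3^2+x_3x_4+x_4^2-x_1x_2.\]

Our second result needs no hypothesis from complexity theory.
The \emph{dimension} of a finite poset is the least $d$ for which there are real functions $f_1,\ldots,f_d$
on the poset such that $u\leq v$ if and only if $f_i(u)\leq f_i(v)$ for all $i$.
The functions are arbitrary, and need not be efficiently computable.
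By Rado's theorem, $n-1$ functions suffice for Schur polynomials of a given degree in $n$ variables.
Reading \cite{Rea} showed that the Bruhat order on $S_n$ has dimension $\lfloor n^2/4\rfloor$.

\begin{theo}\label{dim}
Let $n\geq 20$ and $k=\lfloor (n-2)/18\rfloor$. Then
\[\binom{2k}{k}\leq \dim(S_n,\leq_D)\leq 2^n.\]
In particular, the dimension is $2^{\Theta(n)}$. The lower bound also holds for the subposet of separable permutations.
\end{theo}

Rado's theorem does extend when the smaller polytope belongs to a key polynomial $\kappa_\alpha$.
This is a short consequence of the theorem of Fan and Guo \cite{Fan} on the vertices of $\Newton(\kappa_\alpha)$,
and we include it for contrast. A permutation is \emph{vexillary} if it avoids the pattern $2143$.
Write $\mathrm{code}(u)$ for the Lehmer code of $u$.

\begin{prop}\label{vex}
A Schubitope contains $\Newton(\kappa_\alpha)$ if and only if it contains the point $\alpha$.
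Consequently, if $u$ is vexillary, then $u\leq_D v$ if and only if $x^{\mathrm{code}(u)}$ appears in $\S_v$,
and this can be decided in polynomial time.
\end{prop}

This criterion already fails for $u=2143$. The monomial $x^{\mathrm{code}(u)}=x_1x_3$ appears in
$\S_{1342}=x_1x_2+x_1x_3+x_2x_3$, while the monomial $x_1^2$ of $\S_{2143}$ does not.

The closest earlier hardness result that we know is due to McCormick \cite{McC}, who showed that containment
of submodular polyhedra is hard even when they come from networks.
The difficulty in our setting is that the rank function of a Rothe diagram is very restricted.
For a separable permutation, it is built from a laminar family of intervals, and its linear part is forced by
the permutation. The main step, Proposition \ref{real}, shows that differences of such functions
simulate all differences of two laminar interval functions, with arbitrary linear part.
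Our encoding of independent sets by a quadratic function is the one that Barahona \cite{Bar} used
for planar spin glasses in a field.

\medskip
\noindent
{\it Remark.}
If $\S_w$ appears in the Schubert expansion of $\S_u\S_v$, then
$\Newton(\S_w)\subseteq\Newton(\S_u)+\Newton(\S_v)$. By Corollary \ref{cor}, this necessary condition is
$\mathsf{coNP}$-hard to check, even when $u$ is the identity. By contrast, Pak and Robichaux \cite{Pak} showed that
vanishing of the structure constant itself can be decided in probabilistic polynomial time.
For (C1) and (C2) we prove only hardness, and their exact complexity is left open.
We also do not know whether dominance is easy when only the larger permutation is vexillary.

\medskip
In Section \ref{Sec2}, we recall the description of Schubitopes by Schubert matroids, and
compute the effect of direct sums and skew sums.
Section \ref{Sec3} proves Theorem \ref{main}.
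Theorem \ref{dim} and Proposition \ref{vex} are proved in Section \ref{Sec4}.

\section{Schubitopes of sums of permutations}\label{Sec2}

Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,i+1,\ldots,j\}$. For $x\in\mathbb{R}^n$ and $S\subseteq[n]$, let
$x(S)=\sum_{i\in S}x_i$.
If $f$ is a set function and $i\notin S$, we call $f(S\cup\{i\})-f(S)$ an \emph{increment of $f$ at $i$}.

For $B,C\subseteq[n]$, write $B\leq C$ if $|B|=|C|$ and, for each $i$, the $i$-th smallest element of $B$ is at most the
$i$-th smallest element of $C$. The sets $B\leq C$ are the bases of a Schubert matroid, whose rank function is
\[r_C(S)=\max\{|S\cap B|\colon B\leq C\}.\]
A diagram $D$ is a list of columns $D_1,\ldots,D_n\subseteq[n]$. Put $\theta_D=r_{D_1}+\cdots+r_{D_n}$.
The \emph{Schubitope} of $D$ is
\[\mathcal{S}_D=\left\{x\in\mathbb{R}^n\colon x([n])=\theta_D([n])\ \text{ and }\ x(S)\leq\theta_D(S)\ \text{ for $S\subseteq[n]$}\right\}.\]
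By \cite{Fin}, this agrees with the original definition in \cite{Mon}.
As $\theta_D$ is submodular, $\theta_D(S)$ is the maximum of $x(S)$ on $\mathcal{S}_D$.
It can be computed in polynomial time, for instance by the greedy filling in \cite{Fan}.

The Rothe diagram $D(w)$ of $w\in S_n$ has columns
\[D_j(w)=\{i\colon i<w^{-1}(j),\ w_i>j\},\]
and it has $\ell(w)$ boxes. We abbreviate $\theta_{D(w)}$ to $\theta_w$.

\begin{theo}[\mdseries{Fink--M\'esz\'aros--St.$\,$Dizier \cite{Fin}}]\label{FMS}
For $w\in S_n$, we have $\Newton(\S_w)=\mathcal{S}_{D(w)}$, and every lattice point of this polytope is
an exponent vector of $\S_w$.
\end{theo}

It follows that, for $u,v\in S_n$,
\begin{equation}\label{test}
u\leq_D v\quad\Longleftrightarrow\quad \ell(u)=\ell(v)\ \text{ and }\ \theta_u(S)\leq\theta_v(S)\ \text{ for all $S\subseteq[n]$}.
\end{equation}
In particular, the dominance order lies in $\mathsf{coNP}$.

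\begin{lem}\label{equiv}
The statements {\rm (C3)}, {\rm (C4)} and {\rm (C5)} are equivalent.
\end{lem}

\pf By Theorem \ref{FMS}, (C4) implies (C5). Since Schubert polynomials have nonnegative coefficients,
(C5) implies (C3). Assume (C3). For $a\in\mathbb{R}^n$, substitute $x_i=t^{a_i}$ and let $t\to\infty$.
We find that the maximum of $\langle a,\cdot\rangle$ on $\Newton(\S_u)$ is at most its maximum on $\Newton(\S_v)$.
Since $a$ is arbitrary, (C4) holds. \qed

\medskip
Let $\id_n$ be the identity of $S_n$, and let $w_0^{(n)}=1\ominus\cdots\ominus 1$ be the longest permutation of $S_n$.
For $n=0$, both denote the empty permutation. Replacing $w$ by $w\oplus\id_n$ does not change $\S_w$.

Given integers $h_1\geq\cdots\geq h_q\geq1$, let $\delta(h_1,\ldots,h_q)\in S_{h_1+q}$ be the permutation whose code
is the partition conjugate to $(h_1,\ldots,h_q)$. It avoids $132$, and the nonempty columns of its Rothe diagram are
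$[h_1],\ldots,[h_q]$, see \cite{Mac}. It is separable, since cutting a $132$-avoiding permutation at its largest entry
writes it as $(w'\oplus1)\ominus w''$ with $w'$ and $w''$ avoiding $132$.

\begin{lem}\label{sums}
Let $u\in S_a$ and $v\in S_b$. For a set $S$ of positive integers, let $S'=S\cap[a]$ and
$S''=\{i\in[b]\colon a+i\in S\}$. Then
\begin{align}
\theta_{u\ominus v}(S)&=\theta_u(S')+\theta_v(S'')+b\,|S'|,\label{skew}\\[3pt]
\theta_{u\oplus\delta(h_1,\ldots,h_q)}(S)&=\theta_u(S')+\sum_{j=1}^q\min\big(|S\cap[a+h_j]|,\,h_j\big),\label{direct}\\[3pt]
\S_{u\ominus v}&=(x_1\cdots x_a)^b\,\S_u(x_1,\ldots,x_a)\,\S_v(x_{a+1},\ldots,x_{a+b}).\label{poly}
\end{align}
\end{lem}

\pf The columns of $D(u\ominus v)$ are the columns of $D(u)$, together with the $b$ sets $[a]\cup(a+C)$,
where $C$ runs over the columns of $D(v)$. The bases for $[a]\cup(a+C)$ are the sets $[a]\cup(a+B)$ with $B\leq C$.
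This gives \eqref{skew}.

The nonempty columns of $D(u\oplus\delta(h_1,\ldots,h_q))$ are those of $D(u)$, together with the intervals $[a+1,a+h_j]$.
The bases for $[a+1,a+h]$ are all the $h$-subsets of $[a+h]$. This gives \eqref{direct}.

When $u$ and $v$ are both longest permutations, the two sides of \eqref{poly} equal $\prod_i x_i^{a+b-i}$.
The general case follows by applying divided differences $\partial_i$ with $i\neq a$,
which commute with multiplication by $(x_1\cdots x_a)^b$. \qed

\medskip
It is convenient to remove the linear term in \eqref{skew}. For $w\in S_n$ and $S\subseteq[n]$, let
\[\rho_w(S)=\theta_w(S)-\sum_{i\in S}(n-i).\]
Note that $\rho_v-\rho_u=\theta_v-\theta_u$ when $u$ and $v$ lie in the same group $S_n$. By \eqref{skew},
\begin{equation}\label{rho-skew}
\rho_{u\ominus v}(S)=\rho_u(S')+\rho_v(S'').
\end{equation}
Thus $\rho_w=0$ for $w=w_0^{(n)}$. For $w=\id_n$, every increment of $\rho_w$ at $i$ equals $-(n-i)$.
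Finally, for $u\in S_a$ and $k\geq1$, the permutation $u\oplus\delta(k)$ lies in $S_{a+k+1}$, and \eqref{direct} gives
\begin{equation}\label{rho-direct}
\rho_{u\oplus\delta(k)}(S)=\rho_u(S')+\gamma_{a,k}(S),
\end{equation}
where
\[\gamma_{a,k}(S)=\min\big(|S\cap[a+k]|,\,k\big)-\sum_{i\in S}\min(k+1,\ a+k+1-i).\]
All increments of $\gamma_{a,k}$ lie between $-(k+1)$ and $0$, and
\begin{equation}\label{gamma}
\gamma_{a,k}(S)=\min(|S|,k)-(k+1)|S|\qquad\text{for $S\subseteq[a]$.}
\end{equation}

\section{Proof of Theorem \ref{main}}\label{Sec3}

The proof has four steps. We first express the independence number as the minimum of a difference of two
laminar functions. We then realize this difference by two Rothe diagrams.
Next, we modify the two permutations so that they have the same length, and so that a bound on the minimum
becomes a containment of polytopes. The last step turns containment into an inequality between coefficients.

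\subsection{Differences of laminar functions}

A \emph{laminar list} on $[m]$ is a finite list $\A$ of pairs $(I,k)$, where $I\subseteq[m]$ is a nonempty interval and
$k$ is a positive integer, such that any two of the intervals are nested or disjoint. Repetitions are allowed. Let
\[f_\A(X)=\sum_{(I,k)\in\A}\min(|X\cap I|,\,k)\qquad\text{and}\qquad \|\A\|=\sum_{(I,k)\in\A}(k+1).\]
A \emph{laminar difference} on $[m]$ is a function
\begin{equation}\label{Phi}
\Phi(X)=f_\A(X)-f_\B(X)+\sum_{i\in X}e_i,\qquad X\subseteq[m],
\end{equation}
where $\A$ and $\B$ are laminar lists and $e_1,\ldots,e_m$ are integers.
An interval of $\A$ is allowed to cross an interval of $\B$.
We say that a positive integer $Q$ \emph{bounds} $\Phi$ if $\|\A\|$, $\|\B\|$ and all the $|e_i|$ are at most $Q$.

\begin{prop}\label{lam}
Given a planar graph $G$ and a positive integer $\kappa$, one can compute in polynomial time
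a laminar difference $\Phi$ on $[m]$, a bound $Q$ for $\Phi$, and an integer $\tau\geq0$,
such that $G$ has no independent set of size $\kappa$ if and only if
\[\Phi(X)+\tau\geq0\qquad\text{for all $X\subseteq[m]$.}\]
The numbers $m$, $Q$ and $\tau$ are at most polynomial in the number of vertices of $G$.
\end{prop}

\pf Let $\alpha(G)$ denote the independence number. We may assume that $G$ has a vertex, and that $\kappa$ is at most
one more than the number of vertices.

We start with a standard reduction to graphs drawn on two pages. Compute a straight-line plane drawing of $G$
in which the vertices have distinct first coordinates \cite{Fra}. Let $L$ be the polygonal line that passes through the vertices
from left to right, extended by two horizontal rays. An edge of $G$ contains no corner of $L$ in its interior.
So it is either a segment of $L$, or its interior crosses $L$ transversally, at most once in each segment.
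At each crossing, subdivide the edge by two new vertices placed consecutively on $L$.
Subdividing an edge twice increases $\alpha(G)$ by exactly one, and we increase $\kappa$ accordingly.
Every edge now lies above, below, or on $L$. Numbering the vertices along $L$, we may thus assume that
$G$ has vertex set $[q]$, and that its edge set is partitioned as $E_1\cup E_2$, where neither part contains two edges
$ij$ and $i'j'$ with $i<i'<j<j'$.

Let $m=6q$, and name the elements of $[m]$, in increasing order,
\[a_1,b_1,c_1,d_1,\ \ldots,\ a_q,b_q,c_q,d_q,\ \ d'_q,a'_q,\ \ldots,\ d'_1,a'_1.\]
We use four families of intervals, where an edge $ij$ is always written with $i<j$:
\begin{align*}
\mathcal{J}&=\{[a_i,a'_i],\ [b_i,c_i],\ [d_i,d'_i]\colon i\in[q]\},&
\mathcal{T}&=\{[a_i,b_i],\ [c_i,d_i]\colon i\in[q]\},\\[3pt]
\mathcal{I}_1&=\{[c_i,b_j]\colon ij\in E_1\},&
\mathcal{I}_2&=\{[a'_j,d'_i]\colon ij\in E_2\}.
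\end{align*}
All these intervals have even size. There are disjoint unions
\begin{equation}\label{nest}
[a_i,a'_i]=\{a_i,a'_i\}\cup[b_i,c_i]\cup[d_i,d'_i],\qquad
[d_i,d'_i]=\{d_i,d'_i\}\cup[a_{i+1},a'_{i+1}],
\end{equation}
where the last interval is omitted for $i=q$. So $\mathcal{J}$ is laminar.
The family $\mathcal{T}\cup\mathcal{I}_1\cup\mathcal{I}_2$ is also laminar. Indeed,
$\mathcal{I}_1$ and $\mathcal{I}_2$ are laminar by the condition on $E_1$ and $E_2$,
the members of $\mathcal{I}_1$ are unions of members of $\mathcal{T}$, and the members of $\mathcal{I}_2$ are disjoint from $[4q]$.

For an interval $I$ of size $2k$, let
\begin{equation}\label{eps}
\varepsilon_I(X)=\big|\,|X\cap I|-k\,\big|=|X\cap I|+k-2\min(|X\cap I|,\,k).
\end{equation}
Put $z_i=1$ if $a_i\in X$, and $z_i=0$ otherwise. Define
\begin{align*}
H_0(X)&=2\sum_{i=1}^q(\deg(i)-1)z_i-\sum_{I\in\mathcal{I}_1}\varepsilon_I(X)-2\sum_{I\in\mathcal{I}_2}\varepsilon_I(X),\\
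H_1(X)&=\sum_{I\in\mathcal{J}}\varepsilon_I(X)+\sum_{I\in\mathcal{T}}\big(1-\varepsilon_I(X)\big),
\end{align*}
and let $H=H_0+(6q^3+1)H_1$.

\medskip
\noindent
Claim. The minimum of $H$ is $-2\alpha(G)$, and $H(\emptyset)>0$.
\medskip

We have $|H_0(X)|\leq 3q^3$, and each summand of $H_1$ is a nonnegative integer.
Hence $H(X)>0$ whenever $H_1(X)\neq0$. This applies to $X=\emptyset$.

By \eqref{nest}, $H_1(X)=0$ holds exactly when $X$ contains one element from each of the pairs
$\{a_i,a'_i\}$, $\{b_i,c_i\}$, $\{d_i,d'_i\}$, and contains both or neither of the elements of each of the pairs
$\{a_i,b_i\}$, $\{c_i,d_i\}$. Such sets $X$ correspond bijectively to the vectors $z\in\{0,1\}^q$.
Namely, $X$ contains $a_i,b_i,d'_i$ when $z_i=1$, and $c_i,d_i,a'_i$ when $z_i=0$. For such a set and for $i<j$,
\[|X\cap[c_i,b_j]|=2(j-i)+2(z_j-z_i),\qquad |X\cap[a'_j,d'_i]|=(j-i)+(z_i-z_j).\]
The two intervals have sizes $4(j-i)$ and $2(j-i)$. Since $|z_i-z_j|=z_i+z_j-2z_iz_j$, we obtain
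\begin{align*}
H(X)&=2\sum_i(\deg(i)-1)z_i-2\sum_{ij\in E_1\cup E_2}|z_i-z_j|\\
&=4\sum_{ij\in E_1\cup E_2}z_iz_j-2\sum_i z_i.
\end{align*}
If $z_i=z_j=1$ for an edge $ij$, then changing $z_i$ to $0$ decreases this value. So the minimum is attained on an independent set,
and it equals $-2\alpha(G)$. This proves the Claim.

Let $\Phi=H-H(\emptyset)$. In $H$, the functions $\varepsilon_I$ have negative coefficients for
$I\in\mathcal{T}\cup\mathcal{I}_1\cup\mathcal{I}_2$, and positive coefficients for $I\in\mathcal{J}$.
By \eqref{eps}, $\Phi$ has the form \eqref{Phi}, where $\A$ uses the intervals of $\mathcal{T}\cup\mathcal{I}_1\cup\mathcal{I}_2$
and $\B$ uses those of $\mathcal{J}$. All multiplicities and all $|e_i|$ are at most polynomial in $q$.
Let $\tau=H(\emptyset)+2\kappa-1$. Then $\tau\geq0$, and the minimum of $\Phi+\tau$ is $2\kappa-1-2\alpha(G)$.
This is nonnegative if and only if $\alpha(G)<\kappa$. \qed

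\subsection{Realization by Rothe diagrams}

The operations \eqref{rho-skew} and \eqref{rho-direct} produce any laminar function. However, they also create new
positions and unwanted linear terms. We handle this by replacing each element of $[m]$ with a long segment of positions.
The two permutations are chosen so that a minimizing set can use only the first position of each segment.

\begin{prop}\label{real}
Let $\Phi$ be a laminar difference on $[m]$ with bound $Q$, and let $n=m(5Q+1)$.
One can construct, in time polynomial in $n$, separable permutations $u,v\in S_n$ such that
\[\min_{S\subseteq[n]}\big(\theta_v(S)-\theta_u(S)+2Q\,|S|\big)=\min_{X\subseteq[m]}\Phi(X).\]
\end{prop}

\pf Let $N=5Q+1$. Divide $[n]$ into $m$ consecutive segments of size $N$, and write $(i,j)$ for the $j$-th position
of the $i$-th segment. For $X\subseteq[m]$, let
\[\widehat X=\{(i,1)\colon i\in X\}.\]

We first describe a construction for an arbitrary laminar list $\mathcal{C}$ on $[m]$ with $\|\mathcal{C}\|\leq Q$. Let
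\[g_i(\mathcal{C})=\sum_{\substack{(I,k)\in\mathcal{C}\\ \max I=i}}(k+1),\qquad
h_i(\mathcal{C})=\sum_{\substack{(I,k)\in\mathcal{C}\\ i\in I}}(k+1).\]
Both numbers lie between $0$ and $Q$. Suppose that we are given separable permutations $\pi_i\in S_{N-g_i(\mathcal{C})}$ for $i\in[m]$.

We maintain a partition of $[m]$ into intervals, each carrying a permutation.
At the start, the parts are the singletons, and $\{i\}$ carries $\pi_i$.
Process the pairs $(I,k)$ of $\mathcal{C}$ in weakly increasing order of $|I|$.
By laminarity, $I$ is a union of consecutive parts. If these carry $\sigma_1,\ldots,\sigma_s$ from left to right,
then merge them into the single part $I$, carrying
\[(\sigma_1\ominus\cdots\ominus\sigma_s)\oplus\delta(k).\]
At the end, take the skew sum of the remaining permutations from left to right.
The result is a separable permutation, which we denote by $w(\mathcal{C};\pi_1,\ldots,\pi_m)$.

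The step for $(I,k)$ appends $k+1$ positions at the right end of the block of $I$.
Hence $w=w(\mathcal{C};\pi_1,\ldots,\pi_m)$ lies in $S_n$, and its $i$-th segment consists of the positions of $\pi_i$
followed by $g_i(\mathcal{C})$ appended positions. By \eqref{rho-skew} and \eqref{rho-direct},
\begin{equation}\label{split}
\rho_w(S)=\sum_{i=1}^m\rho_{\pi_i}\big(\{j\leq N-g_i(\mathcal{C})\colon (i,j)\in S\}\big)+\Gamma_{\mathcal{C}}(S).
\end{equation}
Here $\Gamma_{\mathcal{C}}$ has one summand $\gamma_{a,k}$ for each $(I,k)\in\mathcal{C}$, evaluated on the part of $S$
in the block created at that step. So all increments of $\Gamma_{\mathcal{C}}$ lie between $-Q$ and $0$.
The position $(i,1)$ is never an appended position, and it lies in the block of $I$ exactly when $i\in I$.
Therefore \eqref{gamma} gives
\begin{equation}\label{Gamma}
\Gamma_{\mathcal{C}}(\widehat X)=f_{\mathcal{C}}(X)-\sum_{i\in X}h_i(\mathcal{C}).
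\end{equation}

Now write $\Phi$ as in \eqref{Phi}, and put
\[t_i=2Q-h_i(\A)+h_i(\B)-e_i,\]
so that $0\leq t_i\leq4Q$. Since $N-g_i(\A)$ and $N-g_i(\B)$ are at least $4Q+1$, we may define
\[\pi_i^+=\id_{t_i+1}\ominus w_0^{(N-g_i(\A)-t_i-1)},\qquad \pi_i^-=1\ominus\id_{N-g_i(\B)-1}.\]
Let
\[v=w(\A;\pi_1^+,\ldots,\pi_m^+),\qquad u=w(\B;\pi_1^-,\ldots,\pi_m^-),\]
and let
\[\Psi(S)=\theta_v(S)-\theta_u(S)+2Q|S|=\rho_v(S)-\rho_u(S)+2Q|S|.\]
By \eqref{rho-skew}, the sum over $i$ in \eqref{split} is a linear function of $S$, both for $v$ and for $u$.
For $v$, the position $(i,j)$ has weight $-\max(t_i+1-j,0)$.
For $u$, it has weight $0$ if $j=1$, and weight $-\max(N-g_i(\B)-j,0)$ if $j\geq2$.
We consider two cases.

\medskip
\noindent
Case 1. $S$ contains a position $(i,j)$ with $j\geq2$.
Since $t_i+1\leq4Q+1\leq N-g_i(\B)$, the weight of this position for $v$ is at least its weight for $u$.
The increments of $\Gamma_\A-\Gamma_\B$ are at least $-Q$. So every increment of $\Psi$ at $(i,j)$ is at least $Q$.
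Deleting $(i,j)$ from $S$ decreases $\Psi$, and hence $S$ does not minimize $\Psi$.

\medskip
\noindent
Case 2. $S=\widehat X$ for some $X\subseteq[m]$. By \eqref{split} and \eqref{Gamma},
\[\Psi(\widehat X)=f_\A(X)-f_\B(X)+\sum_{i\in X}\big(2Q-t_i-h_i(\A)+h_i(\B)\big)=\Phi(X).\]

Thus $\Psi$ and $\Phi$ have the same minimum. \qed

\subsection{From a lower bound to a containment}

The permutations in Proposition \ref{real} need not have the same length. The next proposition corrects this,
and at the same time absorbs the threshold. In the notation $\delta(\cdot)$, exponents denote repeated entries.

\begin{prop}\label{close}
Let $u,v\in S_n$ be separable, and let $\Delta=\theta_v-\theta_u$. Let $\Lambda$, $\tau$ and $M$ be nonnegative integers
such that all increments of $\Delta$ are at most $M$, and $Mn>\Delta([n])+\tau$. Put
\[b=\Lambda+M,\qquad p=(M+1)n-\Delta([n])-\tau,\]
so that $p>n$, and define
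\[U=\big(u\oplus\delta(n)\oplus\id_{p-n-1}\big)\ominus\id_b,\qquad V=v\oplus\delta(p^{\,b+1},\,n^{\Lambda},\,1^{\tau}).\]
Then $U\in S_{n+p+b}$ and $V\in S_{n+p+b+1+\Lambda+\tau}$ are separable and have the same length. Moreover, $U\leq_D V$ if and only if
\begin{equation}\label{cond}
\Delta(T)+\Lambda|T|+\tau\geq0\qquad\text{for all $T\subseteq[n]$.}
\end{equation}
\end{prop}

\pf The sizes and the separability are clear from the definitions.
Both Rothe diagrams lie in the first $n+p$ rows, so in \eqref{test} it suffices to consider sets $S\subseteq[n+p]$.
Write $T=S\cap[n]$ and $F=\theta_V-\theta_U$. By Lemma \ref{sums},
\begin{align*}
F(S)={}&\Delta(T)+(b+1)\min(|S|,p)-b|S|\\
&+(\Lambda-1)\min\big(|S\cap[2n]|,\,n\big)+\tau\min\big(|S\cap[n+1]|,\,1\big).
\end{align*}
In particular,
\[\ell(V)-\ell(U)=F([n+p])=\Delta([n])+p-(M+1)n+\tau=0.\]

If $S$ is a nonempty subset of $[n]$, then $F(S)=\Delta(S)+\Lambda|S|+\tau$. As \eqref{cond} is trivial for $T=\emptyset$,
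we see that $U\leq_D V$ implies \eqref{cond}. Conversely, assume \eqref{cond}. We show that $F(S)\geq0$ for all $S\subseteq[n+p]$.

\medskip
\noindent
Case 1. $|S|\leq p$. Let $s=\min(|S\cap[2n]|,n)$, so that $|T|\leq s\leq|S|$. Then
\[F(S)=\Delta(T)+(|S|-s)+\Lambda s+\tau\min\big(|S\cap[n+1]|,\,1\big).\]
If $T=\emptyset$, then all four terms are nonnegative. Otherwise, $F(S)\geq\Delta(T)+\Lambda|T|+\tau\geq0$.

\medskip
\noindent
Case 2. $|S|>p$. Then $S$ meets $[n+1]$. Adding a position to $S$ changes neither $\min(|S|,p)$ nor the term containing $\tau$.
So it increases $F$ by at most $M-b+\Lambda=0$. Adding all the missing positions one at a time, we get $F(S)\geq F([n+p])=0$.

\medskip
By \eqref{test}, we conclude that $U\leq_D V$. \qed

\subsection{Proof of Theorem \ref{main}}

We now combine the three propositions.

\medskip
\noindent
{\bf Theorem \ref{main}.}
{\it There is a polynomial time algorithm which, given a planar graph $G$ and a positive integer $\kappa$,
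outputs separable permutations $u$ and $v$ of the same length with the following properties.
\begin{itemize}
\item[(i)] If $G$ has no independent set of size $\kappa$, then all coefficients of $\S_v-\S_u$ are nonnegative.
\item[(ii)] If $G$ has an independent set of size $\kappa$, then $\Newton(\S_u)\not\subseteq\Newton(\S_v)$.
\end{itemize}
}

\pf Compute $\Phi$, $Q$ and $\tau$ by Proposition \ref{lam}, and let $u',v'\in S_n$ be the permutations given by Proposition \ref{real}.
Put $\Delta=\theta_{v'}-\theta_{u'}$. Each of $\theta_{u'}$ and $\theta_{v'}$ is a sum of $n$ matroid rank functions.
So the increments of $\Delta$ are at most $n$. Also $\Delta([n])\leq\ell(v')<n^2$.
Hence Proposition \ref{close} applies with $\Lambda=2Q$ and $M=n+\tau$.
It yields separable permutations $U$ and $V$ of the same length, and of polynomial size, such that
\begin{equation}\label{iff}
U\leq_D V\quad\Longleftrightarrow\quad\text{$G$ has no independent set of size $\kappa$.}
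\end{equation}
After appending fixed points, we may assume that $U$ and $V$ lie in the same group $S_R$.

Let $t=\binom{R}{2}$. The permutations $\mu=23145$ and $\nu=13254$ are separable and have length $2$. Define
\[u=U\ominus\underbrace{\mu\ominus\cdots\ominus\mu}_{t},\qquad v=V\ominus\underbrace{\nu\ominus\cdots\ominus\nu}_{t}.\]
These are separable permutations in $S_{R+5t}$ of the same length.
Write $y_{s,j}=x_{R+5(s-1)+j}$ for $s\in[t]$ and $j\in[5]$. By \eqref{poly}, there is a single monomial $x^\beta$ such that
\begin{align*}
\S_u&=x^\beta\,\S_U(x_1,\ldots,x_R)\prod_{s=1}^t y_{s,1}\,y_{s,2},\\
\S_v&=x^\beta\,\S_V(x_1,\ldots,x_R)\prod_{s=1}^t(y_{s,1}+y_{s,2})(y_{s,1}+y_{s,2}+y_{s,3}+y_{s,4}).
\end{align*}

Suppose that $U\leq_D V$. By Lemma \ref{equiv}, every monomial of $\S_U$ has coefficient at least $1$ in $\S_V$.
The sum of the coefficients of $\S_U$ is the number of RC-graphs of $U$ \cite{Ber}.
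These are subsets of a staircase with $t$ boxes, so every coefficient of $\S_U$ is at most $2^t$.
In the product appearing in $\S_v$, the monomial $\prod_s y_{s,1}y_{s,2}$ has coefficient $2^t$.
Thus every monomial of $\S_u$ has coefficient at most $2^t$ in $\S_u$, and at least $2^t$ in $\S_v$.
In view of \eqref{iff}, this proves (i).

Suppose that $\Newton(\S_u)\subseteq\Newton(\S_v)$. Subtracting $\beta$ and projecting onto the first $R$ coordinates,
we obtain $U\leq_D V$. In view of \eqref{iff}, this proves (ii). \qed

\section{Proofs of Theorem \ref{dim} and Proposition \ref{vex}}\label{Sec4}

\subsection{Proof of Theorem \ref{dim}}

In Proposition \ref{close}, once the numerical parameters are fixed, $U$ depends only on $u$, and $V$ depends only on $v$.
This allows us to encode the disjointness of sets.

\begin{lem}\label{disj}
Let $k\geq1$. There are separable permutations $U_X,V_X\in S_{18k+2}$, indexed by the $k$-subsets $X$ of $[2k]$, such that
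\[U_X\leq_D V_Y\quad\Longleftrightarrow\quad X\cap Y\neq\emptyset.\]
\end{lem}

\pf Let $w_X=\sigma_1\ominus\cdots\ominus\sigma_{2k}\in S_{6k}$, where $\sigma_i=132$ for $i\in X$, and $\sigma_i=213$ otherwise.
We have $\S_{132}=x_1+x_2$ and $\S_{213}=x_1$. So, for $S\subseteq[3]$, the difference $\theta_{132}(S)-\theta_{213}(S)$
equals $1$ if $S\cap[2]=\{2\}$, and equals $0$ otherwise.

Let $\Delta=\theta_{w_Y}-\theta_{w_X}$. By \eqref{rho-skew}, $\Delta$ is a sum of independent contributions from the $2k$ blocks.
A block in $Y\setminus X$ contributes the above difference, a block in $X\setminus Y$ contributes its negative,
and the other blocks contribute zero. Hence the increments of $\Delta$ are at most $1$, $\Delta([6k])=0$, and
the minimum of $\Delta$ is $-|X\setminus Y|$.

Apply Proposition \ref{close} to $w_X$ and $w_Y$, with $n=6k$, $\Lambda=0$, $M=1$ and $\tau=k-1$.
Then $b=1$ and $p=11k+1$, for all $X$ and $Y$. So the resulting permutations $U_X\in S_{17k+2}$ and $V_Y\in S_{18k+2}$
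depend only on $X$ and on $Y$, respectively. Append $k$ fixed points to $U_X$.
We have $U_X\leq_D V_Y$ if and only if $|X\setminus Y|\leq k-1$, which means that $X\cap Y\neq\emptyset$. \qed

\medskip
\noindent
{\bf Theorem \ref{dim}.}
{\it Let $n\geq 20$ and $k=\lfloor (n-2)/18\rfloor$. Then
\[\binom{2k}{k}\leq \dim(S_n,\leq_D)\leq 2^n.\]
In particular, the dimension is $2^{\Theta(n)}$. The lower bound also holds for the subposet of separable permutations.
}

\medskip
\pf By \eqref{test}, the order is described by the function $w\mapsto-\ell(w)$, together with the $2^n-1$ functions
$w\mapsto\theta_w(S)$ for nonempty $S\subseteq[n]$. This gives the upper bound.

For the lower bound, regard the permutations of Lemma \ref{disj} as separable permutations in $S_n$ by appending fixed points.
Suppose that $f_1,\ldots,f_d$ describe the order on these permutations. Write $\overline X=[2k]\setminus X$.
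For each $k$-subset $X$, we have $U_X\not\leq_D V_{\overline X}$. So there is an index $i(X)$ such that
\[f_{i(X)}(U_X)>f_{i(X)}(V_{\overline X}).\]
If $X\neq Y$, then $U_X\leq_D V_{\overline Y}$ and $U_Y\leq_D V_{\overline X}$.
If also $i(X)=i(Y)=i$, then
\[f_i(U_X)>f_i(V_{\overline X})\geq f_i(U_Y)>f_i(V_{\overline Y})\geq f_i(U_X),\]
which is impossible. So the indices $i(X)$ are distinct, and $d\geq\binom{2k}{k}$. \qed

\subsection{Proof of Proposition \ref{vex}}

For a vector $x$ and indices $i<j$ with $x_i<x_j$, let $t_{i,j}(x)$ be the vector with these two coordinates exchanged.
By Fan and Guo \cite[Theorem 1.2]{Fan}, combined with Searles \cite[Lemma 3.1]{Sea}, the vertices of $\Newton(\kappa_\alpha)$
are exactly the vectors that can be reached from $\alpha$ by such moves.
For the first assertion, it therefore suffices to show that every Schubitope $\mathcal{S}_D$ is closed under these moves.

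Let $x\in\mathcal{S}_D$ and $y=t_{i,j}(x)$. We have $y(S)\leq x(S)\leq\theta_D(S)$, unless $i\in S$ and $j\notin S$.
In that case, let $S^*=(S\setminus\{i\})\cup\{j\}$. We claim that $r_C(S^*)\leq r_C(S)$ for every column $C$.
Indeed, let $B\leq C$. If $j\in B$ and $i\notin B$, then $B^*=(B\setminus\{j\})\cup\{i\}$ satisfies $B^*\leq C$ and
$|B^*\cap S|=|B\cap S^*|$. In all other cases, $|B\cap S|\geq|B\cap S^*|$. This proves the claim, and so
\[y(S)=x(S^*)\leq\theta_D(S^*)\leq\theta_D(S).\]
Since $y([n])=x([n])$, we get $y\in\mathcal{S}_D$.

If $u$ is vexillary, then $\S_u=\kappa_{\mathrm{code}(u)}$, see \cite{Rei}.
By the first assertion and Theorem \ref{FMS}, $u\leq_D v$ holds if and only if $x^{\mathrm{code}(u)}$ appears in $\S_v$.
The algorithm of Adve, Robichaux and Yong \cite{Adv} decides this in polynomial time. \qed

\end{document}
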